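\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{defn}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cV}{\mathcal V}\newcommand{\fX}{\mathfrak X}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\ord}{ord}
\begin{document}
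\title[Smoothing of weak Fano 3-folds]{Smoothing of weak Fano 3-folds with canonical hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a necessary and sufficient condition for a weak Fano 3-fold with Gorenstein terminal singularities to have a smoothing, and we find the singularities of its general deformation. The criterion extends to all canonical hypersurface singularities, provided that $-K$ is positive on the singular curves.
\end{abstract}
\maketitle

\section{Introduction}

\begin{defn}{Definition 0.1}
By a \emph{weak Fano 3-fold} we mean a normal complex projective 3-fold $X$ with Gorenstein canonical singularities for which $L=-K_X$ is nef and big. It is a \emph{Fano 3-fold} when $L$ is ample.
\begin{enumerate}
\item $X$ has \emph{hypersurface singularities} if its embedding dimension is at most $4$ everywhere. This holds when $X$ is terminal.
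\item A \emph{line} is a curve $C\cong\PP^1$ on $X$ with $L\cdot C=1$.
\item A Weil divisor is \emph{$K$-trivial} if the anticanonical morphism $X\to\bar X$ maps each of its components to a point.
\end{enumerate}
\end{defn}

\begin{defn}{Definition 0.2}
A \emph{smoothing} of $X$ is a deformation $\fX\to\Delta$ of $X$ over a small disk whose fibers $\fX_s$, $s\ne0$, are smooth.
\end{defn}

Our subject is a question raised by Minagawa \cite{Mi1} in the terminal case.

\begin{defn}{Problem}
Which weak Fano 3-folds have a smoothing?
\end{defn}

Namikawa \cite{Na2} proved that all terminal Fano 3-folds do. For weak Fano 3-folds the following is known.

\begin{stmt}{Theorem 0.3 {\rm(Minagawa, Namikawa, Takagi; see \cite{Mi1})}}
A terminal weak Fano 3-fold $X$ has a smooth Kuranishi space, and it deforms to a 3-fold with at most nodes. It has a smoothing if it is $\Q$-factorial, or if the fibers of $X\to\bar X$ have dimension at most one.
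\end{stmt}

Some terminal weak Fano 3-folds have no smoothing \cite[Example 3.7]{Mi1}, but neither of the two sufficient conditions is necessary. Sano \cite{San} extended the unobstructedness to non-Gorenstein terminal singularities. Friedman and Laza \cite{FL} smoothed Fano 3-folds with isolated canonical hypersurface singularities, and Tenie \cite{Te} studied isolated Du Bois complete intersections. For non-isolated singularities, Minagawa \cite{Mi2} treated primitive crepant contractions of smooth weak Fano 3-folds, and Corti, Hacking and Petracci \cite{CHP} constructed smoothings in the toric case. Petracci \cite{Pe} found toric Fano 3-folds which are singular along a line and have no smoothing.

We show that the examples of Minagawa and Petracci display the only two kinds of obstruction. A \emph{singular curve} will mean an irreducible curve in $\Sing X$.

\begin{defn}{Definition 0.4}
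Let $X$ be a weak Fano 3-fold with hypersurface singularities, and put $\cT=\mathcal Ext^1(\Omega^1_X,\cO_X)$.
\begin{enumerate}
\item For a singular curve $C$, let $\tau(C)$ be the degree of the line bundle $\cT|_C$. A \emph{bad line} is a line $C\subset\Sing X$ with $\tau(C)\le-2$.
\item A \emph{pinched line} is a line $C\subset\Sing X$ with $\tau(C)=-1$ and general transversal type $A_1$. Along such a line $X$ is locally $xy=z^2$, except at one \emph{pinch point} $xy=z^2t$ (Lemma 2.1).
\item A \emph{special point} is a node $xy=zt$ or the pinch point of a pinched line. A special point $p$ is \emph{rigid} if some $K$-trivial divisor is $\Q$-Cartier on $X\setminus\{p\}$ but not at $p$.
\end{enumerate}
\end{defn}

\begin{stmt}{Main Theorem}
Let $X$ be a weak Fano 3-fold with canonical hypersurface singularities such that
\begin{equation}\tag{P}
-K_X\cdot C>0\quad\text{for every singular curve }C.
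\end{equation}
\begin{enumerate}
\item If $X$ has no bad line, then its Kuranishi space $\Def(X)$ is smooth.
\item If $X$ has no bad line, then the singular locus of a general fiber of the Kuranishi family is a disjoint union of nodes and pinched lines. There is one node for each rigid node of $X$, and one pinched line for each rigid pinch point of $X$.
\item $X$ has a smoothing if and only if it has no bad line and no rigid point.
\end{enumerate}
\end{stmt}

For isolated singularities the conditions on curves are empty. In particular Minagawa's problem has the following complete answer.

\begin{stmt}{Corollary 0.5}
Let $X$ be a weak Fano 3-fold with terminal singularities, or more generally with isolated canonical hypersurface singularities. A general small deformation keeps the rigid nodes of $X$ and smooths all other singular points. Thus $X$ has a smoothing unless there is a $K$-trivial divisor whose non-$\Q$-Cartier locus is a single node.
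\end{stmt}

\begin{stmt}{Corollary 0.6}
If $X$ is as in the Main Theorem and is $\Q$-factorial or Fano, then it has a smoothing if and only if it has no bad line.
\end{stmt}

Both kinds of rigid points occur, and (1) is false without (P); see Examples 3.2--3.4. We do not treat singularities of embedding dimension greater than $4$.

We keep Minagawa's use of a Calabi--Yau double cover, and apply to it arguments of Namikawa \cite{Na1} and Namikawa--Steenbrink \cite{NS}. The condition on rigid points is an analogue of Friedman's condition \cite{Fr} for nodal Calabi--Yau 3-folds, in which only $K$-trivial divisors count. Periods were used for the necessity of Friedman's condition by Tian \cite{Ti}. Along singular curves we use Saito's Hodge modules; parts (1) and (2) of Lemma 1.2 are close in spirit to the vanishing theorem of Schnell and Yang \cite{SY}.

\begin{defn}{Notation}
From now on $X$ is a weak Fano 3-fold with hypersurface singularities.

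$\cT_{\rm tor}$ is the largest subsheaf of $\cT$ of finite length, and $\bar\cT=\cT/\cT_{\rm tor}$.

If $X=\{f=0\}$ locally in a smooth 4-fold $W$, then $\cT=\cO_W(X)\otimes\cO_W/(f,\partial f)$. We write $e_f$ for its generator $1/f$.

The \emph{germ} at $p$ of a first order deformation of $X$ is its image in $\cT_p$.

$\Omega^{[1]}$ is the reflexive hull of $\Omega^1$.

$M^+$ and $M^-$ are the invariant and anti-invariant parts of $M$ under an involution.
\end{defn}

\section{Proof of (1) of the Main Theorem}

We begin by filtering $\cT$ along the singular curves. Let $C$ be such a curve, and let $\nu\colon\tilde C\to C$ be its normalization. On the complement $C^\circ$ of a finite subset of $C$, the 3-fold $X$ is locally the product of a Du Val singularity $f_0(x,y,z)=0$ and a disk \cite{Re}. Let $h=h(C)$ be the Coxeter number of this singularity. The polynomial $f_0$ has weight $1$ for weights $w_1,w_2,w_3\le\frac12$ with sum $1+1/h$. The weights of its Milnor algebra lie in $[0,1-2/h]$.

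Coordinates $(x,y,z,t)$ at a point of $C^\circ$ are \emph{adapted} to a local equation $f$ if $f=f_0(x,y,z)$. In that case, for any unit $u$,
\begin{equation}\tag{1.a}
(u^{w_1}x,\ u^{w_2}y,\ u^{w_3}z,\ t)\quad\text{is adapted to }uf .
\end{equation}
So every local equation has adapted coordinates.

Now let $f$ be a local equation at an arbitrary point. Let $\mathcal B=\cO_W[\partial_r]\delta$ be the direct image of $\cO_W$ under the graph embedding $r=f$. It carries the filtration $F$ by the order in $\partial_r$. It also carries the Kashiwara--Malgrange filtration $V$, with $\partial_rr-\gamma$ nilpotent on $\Gr_V^\gamma$. Put
$$\cP=\bigoplus_{0<\gamma<1}\Gr_V^\gamma\mathcal B,\qquad
\cI_\gamma=\{g\in\cO_W\mid g\,\partial_r\delta\in V^\gamma\}\quad(0<\gamma\le1).$$
The pair $(W,X)$ is log canonical by inversion of adjunction, so $\delta\in V^1$ by \cite{BS}. Hence $\partial_r\delta\in V^0$ and $(f,\partial f)\subset\cI_1$. Moreover
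$$F_0\cP=0,\qquad F_1\cP=\bigoplus_{0<\gamma<1}\cI_\gamma/\cI_{>\gamma}.$$

\begin{stmt}{Theorem 1.1 {\rm(Saito)}}
\begin{enumerate}
\item {\rm\cite{Sa1,Sa2}} $(\cP,F)$ underlies a mixed Hodge module supported on $\Sing X$, the non-unipotent nearby cycles of $f$. Morphisms of mixed Hodge modules are strict for $F$, and pure Hodge modules decompose by strict support.
\item {\rm\cite{Sa4}; cf.\ \cite[2.2]{Sa5}} In adapted coordinates, $\cI_\gamma$ is generated by $\partial f_0$ and the monomials in $x,y,z$ of weight at least $\gamma-1/h$.
\item {\rm\cite{Sa2,Sa3}} Let $\cH$ be a polarized variation of Hodge structure of a single Hodge type on a punctured branch of a curve in $W$, with parameter $t$. Consider the lowest nonzero step of $F$, tensored with $\omega_W$. For the minimal extension of $\cH$ it consists of the $dt\otimes v$ with $\|v\|$ square integrable. For the full direct image of $\cH$ it consists of those with $\|v\|=O(|t|^{-1})$.
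\end{enumerate}
\end{stmt}

By (2) and (1.a), the subsheaf $\cI_\gamma\cT$ does not depend on $(W,f)$ along $C^\circ$. Let $\cT_\gamma\subset\cT$ be the subsheaf of sections which lie in $\cI_\gamma\cT$ outside a finite set. It is coherent and globally defined. We have $\cT_\gamma=\cT$ for small $\gamma$, and $\cT_1=\cT_{\rm tor}$. Thus $\bar\cT$ has a finite filtration with quotients
$$\cG_\gamma=\cT_\gamma/\cT_{>\gamma},\qquad0<\gamma<1 .$$
These are torsion free sheaves on the union of the singular curves.

\begin{stmt}{Lemma 1.2}
There are vector bundles $\cM_{C,\gamma}$ on the curves $\tilde C$, for $0<\gamma<1$, with the following properties.
\begin{enumerate}
\item Every quotient line bundle of $\cM_{C,\gamma}$ has degree at least $L\cdot C+(1-\gamma)\tau(C)$.
\item $\bigoplus_C\nu_*(\omega_{\tilde C}\otimes\cM_{C,\gamma})$ is a subsheaf of finite colength in $\cG_\gamma$.
\item There are numbers $\mu_c\ge0$ for $c\in\tilde C$, almost all zero, such that
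$$\omega_{\tilde C}\otimes\cM_{C,1/h}=\nu^*\cT\Bigl(-\sum\lfloor\mu_c\rfloor c\Bigr),\qquad
\frac{\tau(C)}h=2g(\tilde C)-2+L\cdot C+\sum\mu_c .$$
\item If some $\mu_c$ equals $1$, then the inclusion in {\rm(2)} is strict for $\gamma=1/h(C)$.
\end{enumerate}
\end{stmt}

\begin{proof}
Along $C^\circ$ the module $\cP$ is the direct image of the variation $\cH=\bigoplus\cH_\gamma$ formed by $H^2$ of the transversal Milnor fibers. It has a single Hodge type, and the definite intersection form gives it a flat Hermitian metric $\|\cdot\|_f$. We have
$$\omega_W\otimes\cI_\gamma/\cI_{>\gamma}=\omega_{C^\circ}\otimes\cH_\gamma .$$
In adapted coordinates everything is a product. So for a monomial $m$ of weight $\gamma-1/h$, the form $m\,dx\,dy\,dz\,dt$ equals $dt\otimes v_m$ with $v_m$ flat, and the inner products of the $v_m$ depend only on $f_0$. The substitution (1.a) multiplies this form by $u^{1+\gamma}$ modulo $\cI_{>\gamma}$. Therefore $\|\cdot\|_{uf}=|u|^{-1-\gamma}\|\cdot\|_f$.

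Put $N=\nu^*\cT$, and choose smooth metrics on $N$ and $\nu^*L$. Since $e_{uf}=u^{-1}e_f$, the metric $|e_f|^{-1-\gamma}\|\cdot\|_f$ on $\cH_\gamma$ does not depend on $f$. Its curvature is the scalar form $-(1+\gamma)c_1(N)$. By adjunction $\omega_W^{-1}=L\otimes N$ on $C^\circ$, so
$$\omega_{C^\circ}^{-1}\otimes\cG_\gamma|_{C^\circ}=\cH_\gamma\otimes L\otimes N^2 .$$
This bundle thus has a metric whose curvature is the scalar form $c_1(L)+(1-\gamma)c_1(N)$. Near a puncture the metric is a flat one times a smooth positive function. Let $\cM_{C,\gamma}$ be the extension of the bundle to $\tilde C$ by square integrable sections. Diagonalizing the unitary local monodromy, we see that it has local orthogonal frames whose norms are $|t|^{-a}$, $0\le a<1$, up to smooth factors.

(1) A local section of the dual bundle has bounded norm. The logarithm of its flat norm is therefore subharmonic across the puncture. By the Poincar\'e--Lelong formula, a line subbundle of the dual has degree at most $-L\cdot C-(1-\gamma)\tau(C)$.

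(2) We work near a point $p$. Away from $p$ the module $\cP$ is pure of some weight $w$, because the Milnor monodromy of a Du Val singularity is semisimple. The minimal extensions of $\cH$ from the branches of $\Sing X$ at $p$ are then direct summands of the weight $w$ graded piece of $\cP$. Sections of $F_1$ of this piece lift to $F_1\cP$. By Theorem 1.1(3), any collection of square integrable sections on the punctured branches comes from $F_1\cP$. Its $\gamma$-component comes from an element of $\cI_\gamma$, as required.

(3) For $\gamma=1/h$, restriction gives a map $\cG_\gamma\to\cT|_C$ which is an isomorphism on $C^\circ$. Write $e_f=dt\otimes v$ near $c\in\tilde C$, and define $\mu_c$ by $\|v\|\sim|t|^{-\mu_c}$. Then $t^av$ is square integrable exactly when $a\ge\lfloor\mu_c\rfloor$, which is the first formula. By (2) such sections $t^ae_f$ are regular, so $\mu_c\ge0$. Computing the degree of $\omega_{\tilde C}^{-1}\otimes N$ from the metric gives
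$$\tau(C)-(2g(\tilde C)-2)=L\cdot C+(1-1/h)\tau(C)+\sum\mu_c ,$$
which is the second formula.

(4) The $\mathcal D_W$-module $V^0/V^1$ is the direct sum of the generalized eigenspaces $\Gr_V^\gamma$, $0\le\gamma<1$, of $\partial_rr$. Let $\xi\in\cP$ be the component of $\partial_r\delta$ in $\Gr_V^{1/h}$. On the punctured branch at $c$ it is the class of $1\in\cI_{1/h}$. Consider the natural morphism from $\cP$ to the full direct image of its restriction to this punctured branch. As $\mu_c=1$, the image of $\xi$ lies in $F_1$ by Theorem 1.1(3). By strictness it is also the image of a section of $F_1\cP$. Hence $\cG_{1/h}$ has a local section which is not square integrable.
\end{proof}

\begin{stmt}{Corollary 1.3}
Assume {\rm(P)}.
\begin{enumerate}
\item A singular curve with $\tau<0$ is a line, and any two such lines are disjoint.
\item $H^1(X,\cT)=0$ if and only if $X$ has no bad line. In that case $H^1(\omega_{\tilde C}\otimes\cM_{C,\gamma})=0$ for all $C$ and $\gamma$.
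\end{enumerate}
\end{stmt}

\begin{proof}
(1) If $\tau(C)<0$, then Lemma 1.2(3) gives $g(\tilde C)=0$, $L\cdot C=1$ and $\sum\mu_c<1$. We obtain maps $\nu_*\nu^*\cT\to\cG_{1/h}\to\cT|_C$ whose composite is generically the identity. So $C$ is normal.

Let another singular curve $C'$ meet $C$ at $p$. By Lemma 1.2(2), some generator of $\cT_p$ lies in $\cT_{1/h(C)}$ and has zero class in $\cG_{1/h(C)}$ along $C'$. This forces $h(C')<h(C)$. By symmetry, $\tau(C')$ cannot be negative too.

(2) Without bad lines all $\tau(C)$ are at least $-1$, so the bound in Lemma 1.2(1) is positive. Then $H^1(\omega_{\tilde C}\otimes\cM_{C,\gamma})=0$ by duality, and $H^1(\cT)=0$ by Lemma 1.2(2). Conversely, $H^1(\cT)$ surjects onto $H^1(\cT|_C)$, which is nonzero for a bad line $C$.
\end{proof}

Next we set up the double cover. A general anticanonical divisor of $\bar X$ is a K3 surface with Du Val singularities \cite{Am}. Twice an ample line bundle on such a surface is free \cite{SD}, and $H^1(\bar X,-K_{\bar X})=0$. Hence $|2L|$ is free.

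Let $\pi\colon Y\to X$ be the double cover branched along a general $B\in|2L|$, and let $\sigma$ be its involution. The divisor $B$ meets $\Sing X$ only at points of the curves $C^\circ$, and there its equation can be taken as the coordinate $t$. So $Y$ has canonical hypersurface singularities and $\cT_Y=\pi^*\cT$. The sheaf $\omega_Y$ has an anti-invariant generator. Kawamata--Viehweg vanishing gives $H^1(\cO_Y)=H^2(\cO_Y)=0$.

\begin{stmt}{Lemma 1.4 {\rm(cf.\ \cite[Lemma 2.2]{Na1})}}
Let $Y'$ be a compact algebraic space with canonical singularities which is birational to $Y$. Then $c_1\colon\Pic(Y')\otimes\C\to H^1(Y',\Omega^{[1]})$ is surjective.
\end{stmt}

\begin{proof}
Take a projective resolution $\rho\colon Y''\to Y'$. Then $\rho_*\Omega^1_{Y''}=\Omega^{[1]}_{Y'}$ by \cite{GKKP}. So $H^1(Y',\Omega^{[1]})$ embeds in $H^1(Y'',\Omega^1)=\Pic(Y'')\otimes\C$, and its elements have degree zero on all contracted curves. This condition is defined over $\Q$. A line bundle satisfying it has a power which descends to $Y'$, since the singularities are rational \cite[12.1.4]{KM}.
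\end{proof}

The sheaf $\Omega^1_Y$ is torsion free of projective dimension at most one. Put $Q=\Omega^{[1]}_Y/\Omega^1_Y$. By reflexivity, $\mathcal Ext^i(\Omega_Y^{[1]},\cO_Y)$ has finite length for $i=1$ and vanishes for $i\ge2$. It follows that $\mathcal Ext^i(Q,\cO_Y)=0$ for $i\ne2$, and that
\begin{equation}\tag{1.b}
\mathcal Ext^1(\Omega^{[1]}_Y,\cO_Y)=\cT_{Y,\rm tor},\qquad\mathcal Ext^2(Q,\cO_Y)=\bar\cT_Y .
\end{equation}

\begin{proof}[Proof of (1) of the Main Theorem]
By Serre duality and (1.b), the space $H^0(Q)^-$ is dual to $H^1(\bar\cT_Y)^+=H^1(X,\bar\cT)$. This vanishes by Corollary 1.3. So $H^1(\Omega^1_Y)^-$ injects into $H^1(\Omega_Y^{[1]})^-$. By Lemma 1.4 it is spanned by classes $c_1(M)-\sigma^*c_1(M)$ of line bundles $M$.

Let $Y_n$ be an equivariant deformation of $Y$ over $A_n=\C[s]/(s^{n+1})$. The sheaf $\Omega^1_{Y_n/A_n}$ is flat over $A_n$, because $Y$ is a reduced local complete intersection. Let $K^\bullet$ be a minimal complex of finite free $A_n$-modules which computes the anti-invariant part of its cohomology, compatibly with base change. Line bundles on $Y$ lift to $Y_n$, so $H^1(K^\bullet)\to K^1\otimes\C$ is surjective. By Nakayama's lemma the differential $K^1\to K^2$ is zero. The generator of $\omega_Y$ also lifts, and duality gives
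$$\Ext^1(\Omega^1_{Y_n/A_n},\cO_{Y_n})^+=\operatorname{coker}\bigl((K^3)^\vee\to(K^2)^\vee\bigr).$$
This module surjects onto the corresponding module over $A_{n-1}$. By the $T^1$-lifting theorem \cite{FM}, equivariant deformations of $Y$ are unobstructed.

Since $H^1(X,2L)=0$, the equation of $B$ lifts to every infinitesimal deformation of $X$. Such a deformation is therefore the quotient of an equivariant deformation of $Y$. Extending the latter and taking the quotient shows that $X$ is unobstructed.
\end{proof}

\section{Proof of (2) of the Main Theorem}

We first determine the singularities of a general fiber, and then compare them with those of $X$.

Let $C\subset\Sing X$ be a line, and let $\cE=I_C/I_C^2$ be its conormal bundle in $X$, of rank $3$. The quadratic parts of the local equations define a nonzero map
$$q\colon\cO_C(-\tau(C))\to S^2\cE .$$

\begin{stmt}{Lemma 2.1}
We have $\deg\cE=1-\tau(C)$, and $\det q$ is a section of $\cO_C(2+\tau(C))$. A pinched line has the local forms stated in Definition 0.4.
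\end{stmt}

\begin{proof}
By adjunction $\det(\Omega^1_X|_C)=\omega_X|_C\otimes(\cT|_C)^{-1}$, and both degrees follow. On a pinched line $\det q$ has exactly one zero, which is simple. The splitting lemma then gives the local forms.
\end{proof}

\begin{stmt}{Proposition 2.2}
Assume {\rm(P)}. If $X$ has no bad line and $H^0(X,\bar\cT)=0$, then every singular curve is a pinched line.
\end{stmt}

\begin{proof}
By Corollary 1.3 we have $\chi(\bar\cT)=0$. This number is the sum of all $h^0(\omega_{\tilde C}\otimes\cM_{C,\gamma})$ and of the colengths in Lemma 1.2(2). So all these terms vanish.

The line bundle $\cM_{C,1/h}$ has positive degree. Hence $\tilde C\cong\PP^1$ and this degree is $1$. Lemma 1.2(1) now gives $\tau(C)\le0$. If $\tau(C)=0$, then $L\cdot C=1$, and Lemma 1.2(3) gives $\sum\mu_c=\sum\lfloor\mu_c\rfloor=1$. This contradicts Lemma 1.2(4). So the singular curves are disjoint lines with $\tau=-1$, and on each of them every $\cG_\gamma$ is a sum of copies of $\cO(-1)$.

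Fix such a line $C$. Near $C$ the sheaf $\bar\cT$ is a line bundle on a scheme $Z$ with $Z_{\rm red}=C$. The sheaf $\cO_Z$ is a successive extension of copies of $\cO_C$, and $\bar\cT^{-1}$ is a successive extension of copies of $\cO_C(1)$. Two generating sections of $\cO_C(1)$ therefore lift to $\bar\cT^{-1}$, and they define a finite map $Z\to\PP^1$. The direct image of $\cO_Z$ is a trivial bundle. Hence $Z\cong\PP^1\times\Spec H^0(\cO_Z)$.

The inclusion $Z\subset X$ induces a map of cotangent complexes, and so a map
$$\bar\cT^{-1}=\cH^{-1}(\mathbb L_X\otimes\cO_Z)\longrightarrow\cH^{-1}(\mathbb L_Z).$$
Over $\PP^1$ the source is a sum of copies of $\cO(1)$, while the target is trivial because $Z$ is a product. So the map is zero. Locally it sends the generator to the class of $f$ in $I_Z/I_Z^2$, where $I_Z$ is the ideal of $Z$ in $W$. At a point of $C^\circ$ we conclude that $f_0\in(\partial f_0)^2$.

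If the type is not $A_1$, then $f_0$ is a sum of squares and of a polynomial $g$ of order $m\ge3$ in the remaining variables. We would get $g\in(\partial g)^2$, which is impossible since $2m-2>m$.
\end{proof}

The next proposition does not use (P). Part (2) adapts \cite{NS}.

\begin{stmt}{Proposition 2.3}
\begin{enumerate}
\item The map $\Ext^1(\Omega^1_X,\cO_X)\to H^0(X,\bar\cT)$ is surjective.
\item If $p$ is an isolated singular point other than a node, then $\cT_p$ is generated by the germ of a first order deformation of $X$.
\item Let $X$ be $xy=z^et$ at $p$, with $e\in\{1,2\}$. If $z^{e-1}$ is not the germ of a first order deformation of $X$, then some $K$-trivial divisor is $\Q$-Cartier on $X\setminus\{p\}$ but not at $p$.
\end{enumerate}
\end{stmt}

\begin{proof}
(1) By Lemma 1.4 and Serre duality, $\Ext^2(\Omega_Y^{[1]},\cO_Y)\to\Ext^2(\Omega^1_Y,\cO_Y)$ is injective. So $\Ext^1(\Omega^1_Y,\cO_Y)$ surjects onto $\Ext^2(Q,\cO_Y)=H^0(\bar\cT_Y)$. Take invariant parts. The quotient of an equivariant deformation induces the same section of $\bar\cT$ outside $B$, and hence everywhere.

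For (2) and (3) we may assume $p\notin B$. Let $p_1,p_2$ be the preimages of $p$, and let $U$ be a small Stein neighborhood of $p_1$. By (1.b) and local duality, the module
$$H^2_{p_1}(\Omega^{[1]}_Y)=H^1(U\setminus\{p_1\},\Omega^{[1]})$$
is dual to $\cT_{{\rm tor},p}$. Let $\kappa$ be an element of it which kills all germs of first order deformations of $X$ lying in $\cT_{{\rm tor},p}$. The image of $\kappa-\sigma^*\kappa$ in $H^2(Y,\Omega^{[1]})^-$ pairs to zero with the dual space $\Ext^1(\Omega_Y^{[1]},\cO_Y)^+$. So $\kappa-\sigma^*\kappa$ comes from $H^1(Y\setminus\{p_1,p_2\},\Omega^{[1]})$.

Suppose moreover that $\kappa$ extends to $\tilde\kappa\in H^1(\tilde U,\Omega^{[1]})$. Here $\tilde U\to U$ is a modification with canonical singularities which is an isomorphism outside $p_1$. Let $\tilde Y$ be obtained from $Y$ by this modification and its conjugate at $p_2$. By the Mayer--Vietoris sequence and Lemma 1.4,
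\begin{equation}\tag{2.a}
\tilde\kappa\text{ and }-\sigma^*\tilde\kappa\text{ are restrictions of $c_1$ of one element of }\Pic(\tilde Y)\otimes\C .
\end{equation}

(2) Suppose that all germs lie in $\mathfrak m_p\cT_p$. As $\cT_p$ is cyclic, its dual has a one-dimensional socle, and we may take a generator of this socle as $\kappa$. Let $\tilde U$ be a log resolution with exceptional divisor $E$. The module $H^1(\tilde U,\Omega^1(\log E)(-E))$ is nonzero for an isolated rational hypersurface singularity of dimension three other than a node \cite[2.1, 2.2]{NS}.

This module injects into $H^1(U\setminus\{p_1\},\Omega^1)$. Indeed $H^1_E(\Omega^1(\log E)(-E))$ is dual to $H^2(\tilde U,\Omega^2(\log E))$. The latter vanishes because $H^2(\tilde U,\Omega^2(\log E)(-E))=0$ by \cite{St}, and because $H^2(E,\Omega^2(\log E)|_E)$ is a graded piece of $H^4$ of the link, a simply connected 5-manifold.

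A nonzero submodule contains the socle. So $\kappa$ extends to a class $\tilde\kappa$ which has degree zero on all curves in $E$. By (2.a), $\tilde\kappa$ is a linear combination of Chern classes of line bundles with the same property. These are torsion near $E$. Hence $\kappa=0$, a contradiction.

(3) Here $\cT_{{\rm tor},p}=\C z^{e-1}$, so every $\kappa$ is allowed. Let $\tilde U$ be the blow-up of $\Pi=\{x=t=0\}$. It has at most a curve of $A_1$ singularities, and its exceptional locus is a curve $\ell$. The strict transform of $\Pi$ is Cartier of degree $-1$ on $\ell$. Take its Chern class as $\tilde\kappa$. By (2.a), some line bundle on $\tilde Y$ has different degrees on $\ell$ and $\sigma\ell$. Thus there is a Weil divisor $G=G_1-\sigma G_1$ on $Y$ which is Cartier outside $\{p_1,p_2\}$ and is not $\Q$-Cartier at $p_1$.

Let $\hat X\to X$ be a projective resolution, chosen before $B$, and let $\hat Y\to\hat X$ be the induced smooth double cover. Let $H$ be the pull-back of $L$ to $\hat Y$, and let $\hat G$ be the strict transform of $G$. The ramification divisor lies in $|H|$ and is fixed pointwise by $\sigma$. So the 1-cycle $\hat G\cdot H$ is numerically trivial.

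Write $kH\sim A+A'$ with $A$ ample and $A'$ effective. By the Hodge index theorem, the form $(D,D')\mapsto D\cdot D'\cdot A$ is negative definite on the orthogonal complement of $H$. Let $E_i$ be the prime divisors with $H|_{E_i}\equiv0$. We can then find $G'=\hat G-\sum a_iE_i$, with $a_i\in\Q$, such that $G'\cdot E_i\cdot A=0$ for all $i$. We still have $G'\cdot H\equiv0$.

On every prime divisor, $G'$ is orthogonal to a nonzero nef class, namely to $A$ on the $E_i$ and to $H$ on the others. Hence $G'^2\cdot A'\le0$, and so $G'^2\cdot A\ge0$. This forces $G'\equiv0$. As $H^1(\cO_{\hat Y})=0$, the divisor $G$ is $\Q$-linearly equivalent to the image of $\sum a_iE_i$ in $Y$.

The fiber of $X\to\bar X$ through $p$ has two disjoint copies in $Y$, since the cover is pulled back from $\bar X$. Take the part of the last divisor which is supported in the copy through $p_1$. It is disjoint from the remaining part. A multiple of its image in $X$ is the required divisor.
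\end{proof}

Assume now (P) and the absence of bad lines. Let $\fX\to S$ be the Kuranishi family, with $S$ a small ball. Let $\Sigma\subset\fX$ be the relative Jacobian scheme. The relative version of $\cT$ is a line bundle on $\Sigma$, and both commute with base change.

After shrinking $S$, every fiber satisfies the same assumptions as $X$. Indeed rational hypersurface singularities form an open condition, and line bundles and sections of $mL$ extend from $X$. Condition (P) says that $L$ is ample on the fiber of $\Sigma$, and the vanishing of $H^1(\cT)$ is open because these fibers have dimension at most one. We may also assume that the family is versal at every point \cite{Gra}. By generic flatness, $\Sigma$ is flat over the complement $S^\circ$ of a nowhere dense closed analytic subset.

\begin{stmt}{Proposition 2.4}
For $s\in S^\circ$, the singular locus of $\fX_s$ is a disjoint union of nodes and pinched lines, and all special points of $\fX_s$ are rigid.
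\end{stmt}

\begin{proof}
At a general point of a singular curve of $\fX_s$, the family has the form
$$f_0+\sum a_i(t,s')m_i=0,\qquad a_i(t,s)=0 ,$$
where $m_1,\dots,m_\mu$ is a basis of the Milnor algebra of $f_0$. By the fiberwise criterion for flatness, $\Sigma$ is finite and flat of degree $\mu$ over the $(t,s')$-space. In the semiuniversal deformation of a Du Val singularity, only the central fiber has total Tjurina number $\mu$. So all $a_i$ vanish. By versality, every first order deformation of $\fX_s$ maps to zero in $\bar\cT$. Propositions 2.3(1) and 2.2 show that the singular curves are pinched lines.

Let $p$ be an isolated singular point. If a germ generated $\cT_p$, the family over a corresponding arc would have a smooth total space at $p$. Its nearby fibers would then be smooth near $p$, against the flatness of $\Sigma$. So $p$ is a rigid node by Proposition 2.3(2) and (3).

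At a pinch point, the Jacobian ideal of $xy-z^2t+\varepsilon z$ contains $\varepsilon z$, although $z\ne0$ in $\cT_p$. This Jacobian scheme is not flat over $\C[\varepsilon]/(\varepsilon^2)$. So $z$ is not a germ, and the point is rigid by Proposition 2.3(3).
\end{proof}

We compare rigid points in different fibers by means of periods. Let $\mathbb B\subset\C^4$ be a closed ball, with holomorphic volume form $dw$, and let $U=\{f=0\}\subset\mathbb B$ be a normal hypersurface. Let $D$ be a Weil divisor on $U$ which meets $\partial\mathbb B$ transversally and only at smooth points of $U$. Denote by $T(D)\in H_4(\mathbb B\setminus U,\Q)$ the class of the tube over the 3-cycle $D\cap\partial\mathbb B$. For $g$ holomorphic on $\mathbb B$ put
$$\lambda_k(g)=\int_{T(D)}\frac{g\,dw}{f^{k+1}},\qquad k\ge0 .$$

\begin{stmt}{Lemma 2.5}
\begin{enumerate}
\item If $D$ is $\Q$-Cartier, then $T(D)=0$. If it is $\Q$-Cartier outside one point, then $T(D)$ is the image of the tube class in a small ball about that point.
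\item If $\mathbb B$ is a sufficiently small ball about $p$ and all $\lambda_k$ vanish, then $D$ is $\Q$-Cartier at $p$.
\item Let $f=xy-z^et$ with $e\in\{1,2\}$, and let $I$ be the ideal of the reduced singular locus. If $D$ is not $\Q$-Cartier at the origin, then $\lambda_k(I^{2k})=0$ for all $k\ge0$, and $\lambda_1(gz^{e-1})$ is a fixed nonzero multiple of $g(0)$.
\end{enumerate}
\end{stmt}

\begin{proof}
Put $\partial U=U\cap\partial\mathbb B$. Alexander duality $H_4(\mathbb B\setminus U)\cong H^3(U,\partial U)$ sends $T(D)$, up to sign, to the coboundary of $c_1(\cO(D)|_{\partial U})$. This gives (1).

In (2), the cohomology of $\mathbb B\setminus U$ is represented by germs of meromorphic forms \cite{Gro}. So $T(D)=0$. As $U$ is contractible, $c_1(\cO(D)|_{\partial U})$ is torsion. The local ring at $p$ has depth $3$, so $H^1(\cO)$ vanishes on the punctured neighborhood. By the exponential sequence, $\cO(D)$ is torsion there.

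In (3), the local class group tensored with $\Q$ is generated by $\Pi=\{x=t=0\}$. So we may take $D=\Pi$. The connected three-dimensional torus of diagonal matrices preserving $\{f=0\}$ acts trivially on the homology of the complement. Hence $\lambda_k(x^ay^bz^ct^d)=0$ unless
$$a=b,\qquad c+1=e(d+1),\qquad a+d+1=k .$$
Such a monomial has order $2k-3+e<2k$ along $I$. For $k=1$ the only one is $z^{e-1}$.

It remains to see that $\lambda_1(z^{e-1})\ne0$. The sphere $|y|^2+|z|^2=1$ in $\Pi$ moves into the hypersurface $f=\varepsilon z^{e-1}$ by setting $x=\varepsilon z^{e-1}\bar y$ and $t=-\varepsilon\bar z$. The residue form $dx\,dy\,dz/z^e$ has integral
$$\varepsilon\int_{S^3}\frac{d\bar y\,dy\,dz}z=\pm4\pi^2\varepsilon$$
over this cycle. The derivative at $\varepsilon=0$ is $\pm\lambda_1(z^{e-1})/2\pi i$.
\end{proof}

Under (P), a $K$-trivial divisor meets $\Sing X$ in a finite set, so Lemma 2.5 applies to it at every point.

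\begin{stmt}{Proposition 2.6}
Assume only {\rm(P)}. Let $p$ be a rigid point, and let $Z$ be the node or pinched line to which it belongs. Then every deformation $\fX\to\Delta$ of $X$ is locally trivial along $Z$.
\end{stmt}

\begin{proof}
By Artin approximation it suffices to prove this modulo every power of $s$. Suppose it holds modulo $s^n$. The obstruction modulo $s^{n+1}$ is an element of $H^0(Z,\cT)=\cT_{{\rm tor},p}$. So near $p$ the family is given by
$$f_s=xy-z^et-cs^nz^{e-1}+O(s^{n+1}),$$
and we must show that $c=0$.

Let $D$ be a $K$-trivial divisor which fails to be $\Q$-Cartier exactly at $p$. For large $m$ there are sections of $mL$ and $(m+1)L$ without zeros on $\Supp D$, and they extend to $\fX$. Their ratio gives a generator $\omega_s$ of the relative dualizing sheaf near $\Supp D$.

Remove from $D$ small balls about the points of $\Supp D\cap\Sing X$. The rest is a compact 4-chain in the smooth locus of $X$, and it can be moved into $\fX_s$. By Stokes' theorem, the integrals of $\omega_s$ over its boundary cycles add up to zero. Each of them is the integral of a meromorphic form over the corresponding tube. By Lemma 2.5(1), only the tube at $p$ contributes. With a unit $u$ depending on $s$, we obtain
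$$0=\int_{T(D)}\frac{u\,dw}{f_s}=\lambda_0(u)+cs^n\lambda_1(uz^{e-1})+O(s^{n+1}).$$
Lemma 2.5(3) gives $c=0$.
\end{proof}

\begin{stmt}{Proposition 2.7}
Let $\fX\to\Delta$ be the pull-back of the Kuranishi family to an arc through the origin whose other points lie in $S^\circ$. As $s\to0$, every node of $\fX_s$ tends to a rigid node of $X$, and every pinched line tends to a pinched line whose pinch point is rigid.
\end{stmt}

\begin{proof}
After shrinking $\Delta$ and a finite base change, the special points of the fibers over $\Delta\setminus\{0\}$ form sections, which extend over $0$. Let $p_s$ be one of them, with limit $p\in X$.

The anticanonical morphism extends to $\fX$, and the locus where its fibers have dimension two is closed and analytic. After another base change, the $K$-trivial prime divisors of $\fX_s$, $s\ne0$, are the fibers of finitely many prime divisors of $\fX$ in this locus. The central fibers of these divisors are $K$-trivial as well.

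By Proposition 2.6 the family is locally trivial over $\Delta\setminus\{0\}$. Lemma 2.5 then shows that, for a combination of these divisors, being $\Q$-Cartier at a given special point does not depend on $s\ne0$. The other singular points of $\fX_s$ are quotient singularities. As $p_s$ is rigid, we obtain a combination $\mathfrak D$ such that $\mathfrak D_s$ fails to be $\Q$-Cartier exactly at $p_s$, for all $s\ne0$.

Let $p'$ be a point of the finite set $\Supp\mathfrak D\cap\Sing X$. Write the family as $f_s=0$ in a small ball $\mathbb B$ about $p'$. One cycle $T$ represents $T(\mathfrak D_s)$ for all small $s$. So the periods $\lambda_k^s$ of $\mathfrak D_s$ are continuous at $s=0$. If $p'\ne p$, they vanish for $s\ne0$, and Lemma 2.5(2) shows that $\mathfrak D_0$ is $\Q$-Cartier at $p'$.

Now take $p'=p$. By Lemma 2.5(1) and (3) we have $\lambda_1^s\ne0$ for $s\ne0$, so $T$ does not bound in $\mathbb B\setminus\fX_s$. A compact chain in $\mathbb B\setminus X$ avoids $\fX_s$ for small $s$. Hence $T$ does not bound in $\mathbb B\setminus X$, and $\mathfrak D_0$ is not $\Q$-Cartier at $p$. It remains to identify the singularity at $p$.

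If $p_s$ is a node, choose coordinates $x,y,z,t$ on the fibers in which $p_s$ is the origin, and put $I=(x,y,z,t)$.

If $p_s$ lies on a pinched line $C_s$, then by (P) the limit cycle of $C_s$ is one reduced irreducible curve $C$, and $\tau(C)=-1$. It is a line by Corollary 1.3. The flat limit has $\chi(\cO)=1$, so it has no embedded points, and the family of lines is smooth. Choose coordinates in which each $C_s$ is the $t$-axis, and put $I=(x,y,z)$.

In both cases Lemma 2.5(3) and continuity give
\begin{equation}\tag{2.b}
\lambda^0_k(I^{2k})=0\qquad(k\ge0).
\end{equation}
Let $f\in I^2$ be the equation of $X$. Suppose that its quadratic part in the generators of $I$ has identically zero determinant. A linear change of these generators, made before choosing $\mathbb B$, achieves $\partial_zf\in I^2$. Every $g\in I^n$ is $\partial_zG$ for some $G\in I^{n+1}$, and integration by parts gives
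$$\lambda^0_k(g)=(k+1)\,\lambda^0_{k+1}(G\,\partial_zf),\qquad G\,\partial_zf\in I^{n+3}.$$
After $m$ steps, any value of $\lambda_k^0$ becomes a value of $\lambda^0_{k+m}$ on $I^{3m}$. By (2.b) it is zero once $m\ge2k$. So all periods vanish, and $\mathfrak D_0$ is $\Q$-Cartier at $p$. This is a contradiction.

Thus in the first case $p$ is a node. In the second case $C$ has transversal type $A_1$, so it is a pinched line, and $p$ is its pinch point because its other points are $\Q$-factorial. The divisor $\mathfrak D_0$ shows that $p$ is rigid.
\end{proof}

\begin{proof}[Proof of (2) of the Main Theorem]
Proposition 2.4 describes the singularities of $\fX_s$ for $s\in S^\circ$. The number of pinched lines is the $L$-degree of $\Sigma_s$, and the number of special points is $\chi(\cT_{\fX_s})$. By flatness both are constant on $S^\circ$, so we may compute them along an arc as in Proposition 2.7. Every component of $\Sing\fX_s$ tends to a component of $\Sing X$ of the same kind which carries a rigid point. By Proposition 2.6, each such component is the limit of exactly one component of $\Sing\fX_s$.
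\end{proof}

\section{Proof of (3) of the Main Theorem}

What remains is to show that a bad line prevents smoothing. For toric bundles of $A_n$ singularities this is due to Petracci \cite{Pe}. In that case $\cT$ has no sections along the line. In general it does have sections, and the singularities along the line can change under deformation.

\begin{stmt}{Theorem 3.1}
If $X$ has a bad line $C$, then in every deformation $\fX\to\Delta$ of $X$ the nearby fibers have non-isolated singularities.
\end{stmt}

\begin{proof}
Put $j=-\tau(C)\ge2$. A component of $\Sing\fX$ of dimension at least two cannot lie in $X$, so it meets the nearby fibers in positive dimension. We may therefore assume that $\dim\Sing\fX\le1$ near $C$, and we seek a contradiction.

\smallskip
\emph{Step 1: the conormal bundle.}
Let $\cE_1\subset\cE$ be the smallest subbundle such that $q$ takes values in $S^2\cE_1$. We claim that $\cE_2=\cE/\cE_1$ is globally generated. Let $\cO(d)$ be a quotient of $\cE_2$. Modulo torsion, $I_C\cT/I_C^2\cT$ is $\cE_2(-j)$. The subsheaf $\cT_{>1/h}$ of $I_C\cT$ agrees with $I_C\cT$ along $C^\circ$. So we get a nonzero map $\cT_{>1/h}\to\cO_C(d-j)$. It induces a nonzero map from some $\cG_\gamma$, and hence from $\omega_C\otimes\cM_{C,\gamma}$. By Lemma 1.2(1),
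$$d-j\ge-2+1-(1-\gamma)j,\qquad\text{that is,}\qquad d\ge-1+\gamma j>-1 .$$
This proves the claim.

If $\cE_1$ has rank $3$, Lemma 2.1 shows that $j=2$ and that $q$ is nowhere degenerate. Then $\cT=\cO_C(-2)$ near $C$. It has no sections, so $\fX$ is locally trivial along $C$, against our assumption. Hence $\cE_1$ has rank $1$ or $2$. In rank $1$ it has positive degree.

The Kodaira--Spencer class restricts to a section of $\cT|_C=\cO(-j)$, which must be zero. So $\fX$ is singular along $C$. The conormal bundle $\cE'$ of $C$ in $\fX$ is thus an extension of $\cE$ by $\cO_C$, of rank $4$ and degree $j+1$. The local equations of $\fX$ generate the line bundle $\cH^{-2}(\mathbb L_{C/\fX})\cong\cO(j)$.

\smallskip
\emph{Step 2: regluing.}
Let $\hat\cV$ be the formal completion of $\fX$ along $C$. It is a noetherian formal scheme. We arrange that $\cE'$ is globally generated. By Step 1 this can fail only if $\cE_1=\cO(a)\oplus\cO(-b)$ with $b>0$. Then $a-b\ge j$, because $q$ has nonzero discriminant on $\cE_1$.

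The component of $q$ in $\cO(-2b)$ vanishes. So over a small affine open set $U\subset C$ we have $q=xy$, where $x$ is a frame of $\cO(a)$ and $x,y$ is a frame of $\cE_1$. By the splitting lemma,
$$\cO_{\hat\cV}(U)\cong\cO_C(U)[[x,y,z,s]]/(xy-g(z,s)).$$
Shrink $U$ so that some $u\in\cO_C(U)$ has a single simple zero $c$. Reglue the parts of $\hat\cV$ over $U$ and over $C\setminus\{c\}$ by the automorphism $(x,y)\mapsto(u^bx,u^{-b}y)$, so that $\cE_1$ becomes an extension of $\cO$ by $\cO(a-b)$.

This operation preserves the local rings, the function $s$, the bundle $\cE_2$, the degree of $\cE'$ and the line bundle of equations. We use nothing else about $\hat\cV$, and we keep the same notation. Now $\cE'$ is globally generated.

\smallskip
\emph{Step 3: algebraization.}
Let $I$ be the ideal of $C$ in $\hat\cV$. Each $I^k/I^{k+1}$ is a quotient of $S^k\cE'$, so its twists by $\cO(i)$, $i\ge-1$, have no $H^1$. Therefore $\Pic\hat\cV=\Pic C$, and sections of $\cO_C(1)$ and of $\cE'$ lift to $\hat\cV$. They embed $\hat\cV$ in the formal projective line over $\Lambda=\C[[u_1,\dots,u_n]]$, where $n=h^0(\cE')$. By Grothendieck's existence theorem, $\hat\cV$ is the completion of a closed subscheme $\cV\subset\PP^1_\Lambda$ with closed fiber $C=\PP^1$.

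The completed local rings of $\cV$ at closed points are those of $\fX$. So $\cV$ is a normal integral local complete intersection of dimension $4$, with $\dim\Sing\cV\le1$. For the same reason $(\cV,\{s=0\})$ is purely log terminal, as $(\fX,X)$ is by inversion of adjunction.

The normal bundle $\cN$ of $\cV$ in $\PP^1_\Lambda$ has rank $n-3$, and there is an exact sequence
$$0\to\cO(j)\to\cN^\vee|_C\to\cO_C^n\to\cE'\to0 .$$
Hence $\deg\cN|_C=1$, and $\cO(-j)$ is a quotient of $\cN|_C$. It follows that
\begin{equation}\tag{3.a}
\omega_\cV\cong\cO_\cV(-1),\qquad\chi(\cN|_C)=n-2,\qquad h^1(\cN|_C)\ge j-1\ge1 .
\end{equation}

\smallskip
\emph{Step 4: the scheme of lines.}
Let $\mathfrak h\subset\Lambda$ be the smallest ideal such that $\PP^1_R\subset\cV$, where $R=\Lambda/\mathfrak h$. We show that $R$ is a complete intersection of dimension $2$.

The trivial bundle $(\mathfrak m_R/\mathfrak m_R^2)\otimes\cO_C$ is a quotient of $\cE'$, which has rank $4$ and positive degree. So $R$ has embedding dimension at most $3$, and $\cV\ne\PP^1_R$. In particular $\cV$ is generically finite over its image in $\Spec\Lambda$.

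Let $\mathfrak a\subset\cO_\cV$ be the ideal of $\PP^1_R$. Define $\mathfrak b\subset\mathfrak a$ by requiring that $\mathfrak b(-1)$ be generated by $H^0(\cO_\cV(-1))$. Then $H^1(\mathfrak b(-1))=H^1(\cO_\cV(-1))=0$, so $(\cO_\cV/\mathfrak b)(-1)$ has no cohomology. A coherent sheaf on $\PP^1_\Lambda$ whose twist by $\cO(-1)$ has no cohomology is pulled back from $\Spec\Lambda$. The minimality of $\mathfrak h$ gives $\mathfrak b=\mathfrak a$. Thus $\mathfrak a(-1)$ is globally generated.

Take a log resolution $\rho\colon\tilde\cV\to\cV$ with $\mathfrak a\cO_{\tilde\cV}=\cO(-G)$. Let $\cJ=\rho_*\cO(K_{\tilde\cV/\cV}-G)$ be the multiplier ideal of $\mathfrak a$. The line bundle $\rho^*\cO(-1)(-G)$ is nef and big over the image of $\cV$. The Kawamata--Viehweg theorem holds for projective morphisms onto the spectrum of a complete local domain containing $\Q$ \cite{Mu}. Together with (3.a) it gives $H^1(\cV,\cJ(-2))=0$.

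Let $\bar\cJ$ be the image of $\cJ$ in $\cO_{\PP^1_R}$. Then $H^1(\bar\cJ(-2))=0$, so $\bar\cJ(-1)$ is globally generated by Castelnuovo--Mumford regularity. But it has no nonzero sections. Therefore
\begin{equation}\tag{3.b}
\cJ\subset\mathfrak a .
\end{equation}

Let $\xi$ be an associated point of $\PP^1_R$, and suppose that it has codimension at least $2$ in $\cV$. Its closure contains $C$. So either $\cV$ is regular at $\xi$, or $\xi$ is the generic point of $C$. In both cases every divisor $E$ over $\Spec\cO_{\cV,\xi}$ satisfies
$$\ord_E(K_{\tilde\cV/\cV})\ge\ord_E(\mathfrak m_\xi).$$
In the second case this holds because $s\in\mathfrak m_\xi$, the pair $(\cV,\{s=0\})$ is purely log terminal, and discrepancies are integers. It follows that $(\mathfrak a_\xi:\mathfrak m_\xi)\subset\cJ_\xi$. As $\xi$ is an associated point, the left side is strictly larger than $\mathfrak a_\xi$. This contradicts (3.b).

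Hence all associated primes of $R$ have dimension $2$. As a quotient of a power series ring in three variables, $R$ is then defined by a principal ideal. So $R$ is a complete intersection, and $\mathfrak h/\mathfrak h^2$ is free of rank $n-2$.

\smallskip
\emph{Step 5: a family of singular lines.}
The ideal of $\cV$ lies in $\mathfrak h\cO_{\PP^1_\Lambda}$. This inclusion induces a map
$$(\mathfrak h/\mathfrak h^2)^\vee\to H^0(\PP^1_R,\cN).$$
The resulting map $(\mathfrak h/\mathfrak m_\Lambda\mathfrak h)^\vee\to H^0(C,\cN)$ is injective. Otherwise the ideal of $\cV$ would lie in $\mathfrak h'\cO_{\PP^1_\Lambda}$ for an ideal $\mathfrak h'$ of colength one in $\mathfrak h$.

Put $m=h^1(\cN|_C)\ge1$. By (3.a), the cohomology of $\cN$ on $\PP^1_R$ is computed, compatibly with base change, by a complex $R^{n-2+m}\to R^m$ with entries in $\mathfrak m_R$. We have just seen that its kernel contains a free direct summand of rank $n-2$ of the source. So $H^1(\PP^1_R,\cN)$ is the cokernel of a square matrix with entries in $\mathfrak m_R$. Its support $\Gamma\subset\Spec R$ is defined by one determinant, and $\dim\Gamma\ge1$.

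Let $\ell$ be the fiber of $\PP^1_R$ over a point of $\Gamma$, so that $H^1(\cN|_\ell)\ne0$. Suppose that $\cV$ is regular at the generic point of $\ell$. By the Jacobian criterion for power series rings \cite[\S30]{Ma}, the map $\cO_\ell(2)\oplus\cO_\ell^n\to\cN|_\ell$ is generically surjective. This would give $H^1(\cN|_\ell)=0$. Therefore $\PP^1_\Gamma\subset\Sing\cV$, which contradicts $\dim\Sing\cV\le1$.
\end{proof}

\begin{proof}[Proof of (3) of the Main Theorem]
If $X$ has no bad line and no rigid point, then by (1) and (2) a general arc through the origin of $\Def(X)$ gives a smoothing. A bad line prevents a smoothing by Theorem 3.1, and a rigid point does so by Proposition 2.6.
\end{proof}

In the examples below, $E$ is a del Pezzo surface with at most Du Val singularities, and $Z_E=\PP(\cO_E\oplus\omega_E^{-1})$ is the blow-up of the projective anticanonical cone over $E$ at its vertex. It is a weak Fano 3-fold with $-K_{Z_E}=2H$, where $H$ is the hyperplane class of the cone. We identify $E$ with the exceptional divisor, which is the only $K$-trivial prime divisor.

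\begin{defn}{Example 3.2}
Let $E$ be the blow-up of $\PP^2$ at $k$ general points, $1\le k\le6$. Contract the $k$ exceptional curves of $E$ inside $Z_E$. The result is a weak Fano 3-fold $X$ with $k$ nodes. The image of $E$ is a $K$-trivial plane, which fails to be $\Q$-Cartier at every node.

For $k=1$ the node is rigid; this is \cite[Example 3.7]{Mi1}. For $k\ge2$ no node is rigid, so $X$ has a smoothing. Neither condition of Theorem 0.3 holds for these $X$.
\end{defn}

\begin{defn}{Example 3.3}
Let $E$ be the blow-up of $\PP^2$ along a non-reduced subscheme of length two. It has one $A_1$ point, which lies on the exceptional curve. Contract this curve inside $Z_E$. The image point is the toric singularity given by the trapezoid with vertices $(0,0)$, $(1,0)$, $(2,1)$, $(0,1)$, that is, $xy=z^2t$. The singular locus is a smooth rational curve of transversal type $A_1$ and of $H$-degree one.

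Let $X$ be the blow-up of a general point of this curve, with exceptional divisor $G$. Then $-K_X=H+(H-G)$ is nef and big, and the singular curve becomes a line. It is a pinched line by Lemma 2.1. The image of $E$ shows that the pinch point is rigid. So $X$ has no smoothing, although it has no node and $H^1(X,\cT)=0$.
\end{defn}

\begin{defn}{Example 3.4}
Let $E$ be smooth of degree $7$, and let $E\to\PP^1$ be a conic bundle structure. It has one singular fiber. Let $X$ be obtained from $Z_E$ by contracting $E$ along this map onto a curve $C$. Then $\Sing X=C\cong\PP^1$ and $K_X\cdot C=0$. Along $C$ the 3-fold $X$ is locally $xy=z^2$, except at one point $p$ of the form $xy=z^2t$. It has no bad line and no nonzero $K$-trivial divisor.

The computation of Lemma 2.1 now gives $\deg\cE=2-\tau(C)$ and $\deg\det q=4+\tau(C)$. So $\tau(C)=-3$ and $\deg\cE=5$. By Proposition 2.3(3), some first order deformation of $X$ has germ $z$ at $p$. Suppose that it extends to a family $\fX\to\Delta$. Then $\fX$ is singular along $C$, since $\tau(C)<0$. The determinant of its quadratic part along $C$ is a section of a line bundle of degree $2\cdot5-4\cdot3<0$, so it vanishes. But at $p$ this quadratic part has the form $xy+sz+cs^2$, which is nondegenerate. Hence $\Def(X)$ is not smooth, and (P) cannot be dropped from (1) of the Main Theorem.
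\end{defn}

\end{document}
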